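\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Rk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Constancy of the Hilbert-Samuel function\\ via multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Cossart, Piltant and Schober characterized the schemes with locally constant
Hilbert-Samuel function, among locally Noetherian schemes with excellent local
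rings, by two conditions: regularity of the reduction and normal flatness
along it. We give a short proof which uses only textbook commutative algebra
and is the same in all characteristics. It also shows that the excellence
hypothesis can be dropped.
\end{abstract}

\section{Introduction}

Since the work of Hironaka \cite{H} and Bennett \cite{B}, a standard approach
to desingularization has been to blow up until the Hilbert-Samuel function
becomes locally constant. A reduced scheme is regular at this stage. What has
been achieved for a non reduced scheme was determined by Cossart, Piltant and
Schober \cite[Theorem~1.1]{CoPS}, who proved the following statement under
the additional assumption that all local rings of $\cX$ are excellent. The
terminology is explained in Definitions~\ref{Def:HS} and~\ref{Def:nf}.

\begin{theorem}\label{th:main}
For a locally Noetherian scheme $\cX$, the following are equivalent:
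\begin{enumerate}
\item the Hilbert-Samuel function $H_\cX$ is locally constant;
\item $\cX_{red}$ is regular and $\cX$ is normally flat along $\cX_{red}$.
\end{enumerate}
\end{theorem}

The difficulty is to deduce the regularity of $\cX_{red}$ from (1). In
\cite{CoPS}, this is done with Giraud's presentations, the ridge and the
directrix of the tangent cone, and the behaviour of Hironaka's characteristic
polyhedron along a sequence of blowing ups.

We replace all of this by one computation of multiplicities. If $H_\cX$ takes
the same value at $x$ and at the generic point $\eta$ of a component through
$x$, then the multiplicity of $\cX$ at $x$ is the length of $\cO_{\cX,\eta}$.
By the additivity formula, it is at least this length times the multiplicity
of the reduced component at $x$. So the reduced component has multiplicity
one. After completion, a finite projection shows that it is regular.

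Let us mention the closest earlier work besides \cite{CoPS}. For
equidimensional schemes of finite type over a perfect field, Villamayor
\cite[Proposition~6.14]{V} showed that the multiplicity defines the same
partition on $\cX$ and on $\cX_{red}$. Comparing these two multiplicities,
and studying them through finite projections, is also our point of view.
Further, our two lemmas are classical: Lemma~\ref{lem:one} is a special case
of Nagata's multiplicity one criterion \cite[Theorem~40.6]{N}, and
Lemma~\ref{lem:nf} is Bennett's criterion for normal flatness \cite{B},
\cite[Theorem~3.3]{CoJS}, which is also quoted in \cite{CoPS}. We prove both,
so that no part of the difficulty is left to a reference.

Section~2 contains the definitions and the textbook facts that we use. The two
lemmas are proved in Section~3, and Theorem~\ref{th:main} in Section~4.

\begin{conventions}
Local rings are Noetherian and, as in \cite{CoPS}, schemes have finite
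dimension. We write $\N=\{0,1,2,\ldots\}$. The length of a module is denoted
by $\ell$ and its minimal number of generators by $\mu$.
\end{conventions}

\section{Invariants of local rings}

\begin{definition}[{cf.~\cite[Definition~2.28]{CoJS}}]\label{Def:HS}
The {\em Hilbert series} of a local ring $(A,\fm)$ is
\[
h_A:=\sum_{n\geq 0}\ell(\fm^n/\fm^{n+1})\,T^n .
\]
For $t\in\N$, let $H_A^{(t)}(n)$ be the coefficient of $T^n$ in
$h_A/(1-T)^t$. Thus $H_A^{(t)}$ is the $t$-fold iterated sum of $H_A^{(0)}$,
and $H_A^{(1)}(n)=\ell(A/\fm^{n+1})$.

Given a locally Noetherian scheme $\cX$ and an integer $N\geq\dim\cX$, the
{\em Hilbert-Samuel function} $H_\cX\colon\cX\to\N^\N$ is
\[
H_\cX(x):=H_{\cO_{\cX,x}}^{(N-d(x))},
\]
where $d(x)$ is the least value of $\dim(\cO_{\cX,x}/\fp)$ for $\fp$ a minimal
prime of $\cO_{\cX,x}$.
\end{definition}

This is the function of \cite{CoJS,CoPS}. It is introduced there for catenary
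schemes, but we will not need this restriction.

\begin{definition}\label{Def:nf}
The scheme $\cX$ is {\em normally flat} along a closed subscheme $D$ with
ideal sheaf $\mathcal I$ if $\mathcal I_x^j/\mathcal I_x^{j+1}$ is a flat
(equivalently, free) $\cO_{D,x}$-module for all $x\in D$ and all $j\in\N$.
\end{definition}

Let $(A,\fm)$ be a local ring of dimension $d$. The {\em multiplicity} of a
finite $A$-module $M$ with respect to an $\fm$-primary ideal $I$ is
\[
e(I,M):=\lim_{n\to\infty}\frac{d!}{n^d}\,\ell(M/I^nM).
\]
We set $e(A):=e(\fm,A)$. This is a positive integer, and $e(I,A)\geq e(A)$.
The following facts are standard.

\begin{itemize}
\item[(a)] The series $h_A$ is a rational function, $d$ is the order of its
pole at $T=1$, and $e(A)$ is the value of $(1-T)^dh_A$ at $T=1$
\cite[\S\S13, 14]{M}.

\item[(b)] (Additivity formula \cite[Theorem~14.7]{M}.) We have
\[
e(I,M)=\sum_{\fp}\ell(M_\fp)\,e(I,A/\fp),
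\]
where $\fp$ runs over the primes with $\dim A/\fp=d$. If $A$ is a domain, this
reads $e(I,M)=\rk_A(M)\,e(I,A)$.

\item[(c)] If $A/\fm$ is infinite, there is a system of parameters
$(u)=(u_1,\ldots,u_d)$ with $e((u),A)=e(A)$
\cite[Theorems~14.13 and~14.14]{M}.

\item[(d)] (Cohen \cite[\S\S28, 29 and Theorem~8.4]{M}.) If $A$ is complete,
there is a local homomorphism $C\to A$ inducing an isomorphism of residue
fields, where $C$ is a field or a complete discrete valuation ring. For every
system of parameters $(u)$, the homomorphism $C[[U_1,\ldots,U_d]]\to A$,
$U_i\mapsto u_i$, is finite.

\item[(e)] A regular local ring $R$ is factorial, hence normal, and its graded
ring is a polynomial ring \cite[Theorems~20.3 and~14.4]{M}. Consequently, if
$f\in R$ is a non-zero non-unit, then $e(R/(f))$ is the order of $f$.

\item[(f)] If $(A,\fm)\to(A',\fm')$ is flat and $\fm A'=\fm'$, then
$\fm'^n/\fm'^{n+1}\cong(\fm^n/\fm^{n+1})\otimes_{A/\fm}A'/\fm'$, so
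$h_{A'}=h_A$. Hence $A$ and $A'$ have the same dimension, multiplicity and
embedding dimension. In particular, $A$ is regular if and only if $A'$ is.
\end{itemize}

\section{Nagata's and Bennett's criteria}

We need Nagata's criterion only for complete domains. In this case it follows
from the classical computation of the multiplicity by a finite projection
(cf.~\cite[Chapter~VIII, \S10]{ZS}).

\begin{lem}\label{lem:one}
Let $B$ be a complete local domain with infinite residue field. If $e(B)=1$,
then $B$ is regular.
\end{lem}

\begin{proof}
Let $d:=\dim B$. Choose $(u)$ as in (c), and let $S\subseteq B$ be the image of
the finite homomorphism $R:=C[[U_1,\ldots,U_d]]\to B$ of (d). Then $S$ is a
local domain of dimension $d$ with system of parameters $(u)$. It has the same
residue field as $B$, so lengths over $S$ and over $B$ agree. By (b),
\[
1=e((u),B)=\rk_S(B)\,e((u),S)\geq\rk_S(B)\,e(S).
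\]
Therefore $\rk_S(B)=e(S)=1$.

The ring $R$ is regular of dimension at most $d+1$, so the kernel of $R\to S$
is a prime of height at most one. By (e), it is either zero or generated by an
element of order $e(S)=1$. In both cases $S$ is regular, hence normal. As $B$
is finite over $S$ and has the same fraction field, $B=S$.
\end{proof}

Next comes Bennett's criterion, in which regularity of the center is an
assumption. See \cite{S} for a related numerical criterion.

\begin{lem}\label{lem:nf}
Let $(A,\fm)$ be a local ring and let $\fp$ be a prime such that $A/\fp$ is
regular of dimension $d$. The $A/\fp$-modules $M_j:=\fp^j/\fp^{j+1}$,
$j\in\N$, are all free if and only if
\begin{equation}\label{eq:star}
h_A=\frac{h_{A_\fp}}{(1-T)^d}.
\end{equation}
\end{lem}

\begin{proof}
We first show that, if $M_j$ is free, then
\begin{equation}\label{eq:cap}
\fm^{a+1}\fp^j\cap\fp^{j+1}=\fm^a\fp^{j+1}\qquad\mbox{for all }a\in\N.
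\end{equation}
The inclusion $\supseteq$ is clear. Consider the case $j=0$. Lift a regular
system of parameters of $A/\fp$ to $(u)=(u_1,\ldots,u_d)$, so that
$\fm=(u)+\fp$. Modulo $\fm^a\fp$, an element of $\fm^{a+1}\cap\fp$ equals
$F(u)$, for a form $F$ of degree $a+1$ with coefficients in $A$. Since
$F(u)\in\fp$ and the graded ring of $A/\fp$ is a polynomial ring, these
coefficients lie in $\fm$. Thus
$\fm^{a+1}\cap\fp\subseteq\fm^a\fp+(\fm^{a+2}\cap\fp)$. Iterating and applying
Krull's intersection theorem to $A/\fm^a\fp$, we get
$\fm^{a+1}\cap\fp=\fm^a\fp$.

For general $j$, lift a basis of $M_j$ to elements $b_i\in\fp^j$. They generate
$\fp^j$ by Nakayama's lemma, so an element of $\fm^{a+1}\fp^j$ has the form
$\sum c_ib_i$ with $c_i\in\fm^{a+1}$. If it lies in $\fp^{j+1}$, then every
$c_i$ lies in $\fm^{a+1}\cap\fp=\fm^a\fp$. This proves \eqref{eq:cap}.

\smallskip

Now let $n\in\N$ be such that $M_j$ is free for all $j<n$. By \eqref{eq:cap}
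and induction on $j$, we have $\fm^{n+1}\cap\fp^j=\fm^{n+1-j}\fp^j$ for
$0\leq j\leq n$. Hence the filtration of $A/\fm^{n+1}$ by the powers of $\fp$
has the successive quotients $M_j/\fm^{n+1-j}M_j$, $0\leq j\leq n$. Put
$r_j:=\rk_{A/\fp}(M_j)=H^{(0)}_{A_\fp}(j)$. Adding up lengths gives
\[
H_A^{(1)}(n)=\sum_{j<n}r_j\binom{n-j+d}{d}+\mu(M_n)
=H_{A_\fp}^{(d+1)}(n)+\mu(M_n)-r_n .
\]
Since $A/\fp$ is a local domain, $\mu(M_n)=r_n$ if and only if $M_n$ is free.
So, if all $M_j$ are free, then $H_A^{(1)}=H_{A_\fp}^{(d+1)}$, which is
\eqref{eq:star}. Otherwise, these two functions differ at the least $n$ for
which $M_n$ is not free.
\end{proof}

\section{Proof of the Theorem}

The main point is that, for a {\em minimal} prime, equality \eqref{eq:star}
forces the regularity which had to be assumed in Lemma~\ref{lem:nf}.

\begin{prop}\label{prop:main}
Let $(A,\fm)$ be a local ring, let $\fp$ be a minimal prime of $A$ and set
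$d:=\dim A/\fp$. If \eqref{eq:star} holds, then $A/\fp$ is regular and $\fp$
is the nilradical of $A$.
\end{prop}

\begin{proof}
The ring $A_\fp$ is Artinian, so $h_{A_\fp}$ is a polynomial with value
$\ell(A_\fp)$ at $T=1$. By \eqref{eq:star} and (a),
\[
\dim A=d\qquad\mbox{and}\qquad e(A)=\ell(A_\fp).
\]

Let $A'$ be the completion of $A[Z]_{\fm A[Z]}$, where $Z$ is an indeterminate.
Its residue field is infinite, and (f) applies both to $A\to A'$ and to
$A/\fp\to A'/\fp A'$. In particular, $\dim A'=\dim A'/\fp A'=d$. Choose a prime
$\fq\supseteq\fp A'$ with $\dim A'/\fq=d$. It is a minimal prime of $A'$, so it
lies over $\fp$ by going-down. The additivity formula (b) and the flatness of
$A_\fp\to A'_\fq$ give
\begin{equation}\label{eq:key}
\ell(A_\fp)=e(A')\geq\ell(A'_\fq)\,e(A'/\fq)
=\ell(A_\fp)\,\ell(A'_\fq/\fp A'_\fq)\,e(A'/\fq).
\end{equation}
Therefore
\[
e(A'/\fq)=1\qquad\mbox{and}\qquad\fp A'_\fq=\fq A'_\fq .
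\]
By the first equality and Lemma~\ref{lem:one}, $A'/\fq$ is regular.

\smallskip

It remains to return to $A$. By the second equality and (f), we have
$h_{A'_\fq}=h_{A_\fp}$, so the pair $(A',\fq)$ satisfies \eqref{eq:star}. By
Lemma~\ref{lem:nf}, all $\fq^j/\fq^{j+1}$ are free over the domain $A'/\fq$.
As $\bigcap_j\fq^j=0$, it follows that every $s\in A'\setminus\fq$ is a
non-zerodivisor on $A'$. Thus $A\subseteq A'\subseteq A'_\fq$, and since the
last ring is Artinian, $\fp$ is nilpotent.

Being minimal, $\fp$ is an associated prime of $A$. So the module $A/\fp$ embeds
in $A$ and, by flatness, $A'/\fp A'$ embeds in $A'$. Hence every
$s\in A'\setminus\fq$ is also a non-zerodivisor on $A'/\fp A'$. The submodule
$\fq/\fp A'$ vanishes after localizing at $\fq$, so it is zero. We conclude that
$A'/\fp A'=A'/\fq$ is regular, and so is $A/\fp$ by (f).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
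Let $x\in\cX$, $A:=\cO_{\cX,x}$ and $d:=d(x)$. Choose a minimal prime $\fp$ of
$A$ with $\dim A/\fp=d$, and let $\eta\in\cX$ be the corresponding generic
point. We have $\cO_{\cX,\eta}=A_\fp$ and $d(\eta)=0$. So the generating series
of $H_\cX(x)$ and $H_\cX(\eta)$ are $h_A/(1-T)^{N-d}$ and $h_{A_\fp}/(1-T)^N$,
and
\[
H_\cX(x)=H_\cX(\eta)\quad\iff\quad(A,\fp)\mbox{ satisfies \eqref{eq:star}}.
\]

Assume (1). Every neighbourhood of $x$ contains $\eta$, so \eqref{eq:star}
holds. By Proposition~\ref{prop:main}, $\fp$ is the ideal of $\cX_{red}$ at $x$
and $\cO_{\cX_{red},x}=A/\fp$ is regular. By Lemma~\ref{lem:nf}, all
$\fp^j/\fp^{j+1}$ are free over $A/\fp$. As $x$ is arbitrary, (2) follows.

Assume (2). The nilradical of $A$ is then prime, hence equal to $\fp$. So $x$
lies on exactly one irreducible component of $\cX$, and Lemma~\ref{lem:nf}
gives $H_\cX(x)=H_\cX(\eta)$. Thus $H_\cX$ is constant on each irreducible
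component. The components are pairwise disjoint and form a locally finite
closed covering of $\cX$, so they are open. This proves (1).
\end{proof}

\begin{Rk}
Proposition~\ref{prop:main} fails for primes which are not minimal, even on a
hypersurface.
\end{Rk}

For example, let $k$ be a field, $f:=u^2-v^3$, and let $A$ be the local ring of
$k[u,v,z]/(z^2-f^3)$ at the origin. For $\fp:=(z,f)$, we have $d=1$,
\[
h_A=\frac{1+T}{(1-T)^2}\qquad\mbox{and}\qquad h_{A_\fp}=\frac{1+T}{1-T}.
\]
So \eqref{eq:star} holds, although $A/\fp$ is the local ring of a cusp.

\end{document}
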